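\documentclass[10pt,3p]{elsarticle}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbf{M}}
\newcommand{\pS}{\widehat{\mathbf{S}}}

\begin{document}

\begin{frontmatter}

\title{Dirac measures, closed subsemimodules and free profinite semimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Reggio's theorem that, over a finite semiring $S$, the finitely additive $S$-valued measures on a Boolean space $X$ form the free profinite $S$-semimodule on $X$, and coincide with the value at $X$ of the codensity monad of finite semimodules. The proof extends a map on $X$ to all set functions on the clopens, additive or not. Both halves of the universal property then follow from one fact: a closed subsemimodule containing the Dirac measures contains every measure. No duality, compactness argument or theory of monads is needed. The same proof describes the free profinite semimodules over an arbitrary semiring.
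\end{abstract}

\end{frontmatter}

\section{Introduction}\label{s:intro}
A semimodule over a semiring $S$ is \emph{profinite} if it is an inverse limit of finite discrete $S$-semimodules. Two such semimodules are attached to a \emph{Boolean space} $X$, i.e.\ to a zero-dimensional compact Hausdorff space. One is $\pS X$, the limit of all finite semimodules equipped with a continuous map from $X$. The other is $\M(X,S)$, the algebra of finitely additive $S$-valued measures on the clopens of $X$, for $S$ finite. Reggio \cite[Theorem 4.1]{Reggio} proved that they are isomorphic, and that both are free on $X$. We give a self-contained proof of this result, which is Theorem \ref{t:main} below.

The theorem originates in the work of Gehrke, Petri\c{s}an and Reggio on quantifiers in logic on words \cite{GPR}, and two proofs appear in \cite{Reggio}. The first obtains the profiniteness of $\M(X,S)$ from Tychonov's theorem and a theorem of Schneider and Zumbr\"agel \cite{SZ}, and constructs homomorphisms out of $\M(X,S)$ from cones built with pushforward maps. The second computes the Stone dual of $\pS X$ and matches its ultrafilters with measures. To show that $\pS X$ is free, both rely on the theory of profinite monads of \cite{CAMU}, developed further in \cite[Section 2]{Reggio}.

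More recently, Lenke, Wittrock, Milius and Urbat \cite{LWMU} derived many codensity presentations, including Reggio's, from one general theorem (see also \cite{Nickel}). That theorem takes as input a dual adjunction, a dual equivalence and a dense functor. Its conclusion identifies a monad, so freeness among profinite semimodules is a further step. One can also imitate the classical construction for rings \cite[Section 5.2]{RZ}, which forms the inverse limit of the free modules on the finite quotients of $X$. One must then prove that this limit is free, and identify it with $\M(X,S)$ as in \cite[Lemma 3.5]{Reggio}.

Our proof starts from the observation that existence of extensions is easier without additivity. Let $B$ be the set of clopens of $X$. A continuous map from $X$ to a \emph{product} of finite semimodules extends, by a single formula, to the whole of $S^B$. A profinite semimodule $Y$ is closed in such a product, so the set functions sent into $Y$ form a closed subsemimodule of $S^B$. So do the measures on which two extensions agree. Existence and uniqueness thus reduce to the same statement, Lemma \ref{l:smallest}. No cone has to be checked for compatibility, and the naturality of the integral comes out as a consequence. The comparison with $\pS X$ then takes one linear identity.

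The individual ingredients are not new. The approximation in Lemma \ref{l:smallest} is that of \cite[Lemma 3.9]{Reggio}. On measures, formula \eqref{eq:extension} is the usual integral of a simple function, which also occurs in the proof of \cite[Theorem 3.10]{Reggio}. Cutting down a weakly universal object to a generated subobject is familiar from the adjoint functor theorem \cite[Chapter V]{MacLane}. Reading the points of a codensity monad as integration operators follows Leinster \cite{Leinster}. Our contribution is the arrangement above, which makes the rest of the earlier machinery unnecessary.

\medskip
Section \ref{s:prelim} fixes the definitions, and Section \ref{s:main} proves the theorem. Section \ref{s:infinite} is not needed for the main result. There the same argument recovers Reggio's theorem for profinite semirings, and describes the free profinite $S$-semimodule with no finiteness assumption on $S$.

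\section{Profinite semimodules, measures and codensity}\label{s:prelim}
Semirings have $0$ and $1$, and need not be commutative. Semimodules are left semimodules, and satisfy $1a=a$ and $0a=0=s0$. Finite sets are discrete, and products carry the product topology and the coordinatewise operations. Until Section \ref{s:infinite}, $S$ is a finite semiring. We fix a Boolean space $X$ with algebra of clopens $B$, and write $\chi_b\colon X\to S$ for the characteristic function of $b\in B$.

We use the following standard reformulation of profiniteness.

\begin{lemma}\label{l:closed}
Up to isomorphism, the profinite $S$-semimodules are the closed subsemimodules of products of finite $S$-semimodules.
\end{lemma}
\begin{proof}
An inverse limit is a closed subsemimodule of the product of its terms. Conversely, let $Y$ be a closed subsemimodule of $\prod_i A_i$, with each $A_i$ finite. For a finite set $F$ of indices, let $Y_F$ be the image of $Y$ in $\prod_{i\in F}A_i$. Then $\varprojlim_F Y_F$ is the subspace of those points of $\prod_i A_i$ which agree on each $F$ with some point of $Y$. This is the closure of $Y$, which is $Y$.
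\end{proof}

\begin{definition}\label{d:measure}
A \emph{measure} on $X$ is an element $\mu\in S^B$ such that
\begin{equation}\label{eq:measure}
\mu(\emptyset)=0,\qquad \mu(b\cup c)=\mu(b)+\mu(c)\quad\text{for all disjoint } b,c\in B.
\end{equation}
We write $\M(X,S)$ for the subspace of $S^B$ formed by the measures. The \emph{Dirac measure} at $x\in X$ is given by $\delta_x(b)=\chi_b(x)$.
\end{definition}

The map $\delta\colon X\to\M(X,S)$ is continuous, since its coordinates are the functions $\chi_b$.

The profinite monad $\pS$ is the codensity monad of the forgetful functor from finite $S$-semimodules to Boolean spaces. We need only its defining limit, which we spell out.

\begin{definition}\label{d:codensity}
An element of $\pS X$ is a family $I$ which assigns a point $I(f)\in A$ to each continuous map $f\colon X\to A$ into a finite semimodule, in such a way that
\begin{equation}\label{eq:natural}
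I(h\circ f)=h(I(f))
\end{equation}
for every homomorphism $h\colon A\to A'$ of finite semimodules. The topology and operations are those of the product $\prod_{f\colon X\to A}A$.\footnote{To make this a set, let $A$ range over a set of finite semimodules containing all the $S^n$ and meeting every isomorphism class. In \cite{Reggio} the operations are introduced through a structure map $\widehat{\mu}_X\circ\tau_{\pS X}$. By the definitions of these two maps, its composite with any limit projection is the linear extension of that projection. So it gives the same, coordinatewise, operations.} The unit $\eta\colon X\to\pS X$ is given by $\eta(x)(f)=f(x)$.
\end{definition}

\section{Finite semirings: proof of the main result}\label{s:main}

\begin{theorem}[Reggio]\label{t:main}
For every finite semiring $S$ and Boolean space $X$, the following hold.
\begin{enumerate}
\item $\M(X,S)$ is the free profinite $S$-semimodule on $X$. That is, it is profinite, and for each continuous map $f\colon X\to Y$ into a profinite $S$-semimodule there is exactly one continuous homomorphism $g\colon\M(X,S)\to Y$ with $g\circ\delta=f$.
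\item There is an isomorphism of topological $S$-semimodules $\Phi\colon\M(X,S)\to\pS X$ with $\Phi\circ\delta=\eta$. In particular, $\pS X$ is also free on $X$.
\end{enumerate}
\end{theorem}

The proof rests on the next lemma, which serves as an induction principle for measures.

\begin{lemma}\label{l:smallest}
$\M(X,S)$ is the smallest closed subsemimodule of $S^B$ containing the Dirac measures.
\end{lemma}
\begin{proof}
The conditions \eqref{eq:measure} are equations between continuous homomorphisms $S^B\to S$, so they define a closed subsemimodule. Now let $\mu$ be a measure and $F\subseteq B$ a finite set. Let $c_1,\dots,c_n$ be the atoms of the Boolean subalgebra generated by $F$, and pick $x_j\in c_j$. Each $b\in F$ is the disjoint union of those $c_j$ for which $x_j\in b$, whence
\[
\mu(b)=\sum_{j=1}^n\mu(c_j)\,\delta_{x_j}(b).
\]
Thus every neighbourhood of $\mu$ contains a linear combination of Dirac measures.
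\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(1) By Lemmas \ref{l:closed} and \ref{l:smallest}, $\M(X,S)$ is profinite. Regard $Y$ as a closed subsemimodule of a product $\prod_iA_i$ of finite semimodules, write $f=(f_i)_i$, and define
\begin{equation}\label{eq:extension}
f^\sharp\colon S^B\to\prod_iA_i,\qquad
f^\sharp(\nu)_i=\sum_{a\in A_i}\nu\big(f_i^{-1}(a)\big)\,a .
\end{equation}
Each coordinate of $f^\sharp$ is a finite sum of continuous homomorphisms $\nu\mapsto\nu(b)a$, so $f^\sharp$ is a continuous homomorphism. For $\nu=\delta_x$ only the term $a=f_i(x)$ contributes, so $f^\sharp(\delta_x)=f(x)$.

Hence $(f^\sharp)^{-1}(Y)$ is a closed subsemimodule of $S^B$ containing the Dirac measures. By Lemma \ref{l:smallest} it contains $\M(X,S)$, and $f^\sharp$ restricts to the required $g$. If $g'$ is another solution, then $\{\mu\in\M(X,S)\mid g(\mu)=g'(\mu)\}$ is also a closed subsemimodule of $S^B$ containing the Dirac measures, because $Y$ is Hausdorff. The same lemma gives $g=g'$.

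\smallskip
(2) Write $\int f\,d\mu$ for $g(\mu)$. For $f$ and $h$ as in \eqref{eq:natural} and $b\in B$, uniqueness in (1) gives
\[
\int h\circ f\,d\mu=h\Big(\int f\,d\mu\Big)
\qquad\text{and}\qquad
\int\chi_b\,d\mu=\mu(b).
\]
By the first equation, $\Phi(\mu)(f)=\int f\,d\mu$ defines a continuous homomorphism $\Phi\colon\M(X,S)\to\pS X$, and $\Phi\circ\delta=\eta$. By the second, the continuous map $I\mapsto(I(\chi_b))_{b\in B}$ recovers $\mu$ from $\Phi(\mu)$. It remains to see that $\Phi$ is onto.

Given $I\in\pS X$, set $\mu(b)=I(\chi_b)$. Take $b_1,\dots,b_n\in B$ and elements $a_1,\dots,a_n$ of a finite semimodule $A$, where $n\geqslant0$. By \eqref{eq:natural} for the projections $S^n\to S$, the value of $I$ at $(\chi_{b_j})_j\colon X\to S^n$ is $(\mu(b_j))_j$. By \eqref{eq:natural} for the homomorphism $S^n\to A$, $(s_j)_j\mapsto\sum_js_ja_j$, we get
\begin{equation}\label{eq:linear}
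I\Big(\sum_j\chi_{b_j}a_j\Big)=\sum_j\mu(b_j)\,a_j .
\end{equation}
With $A=S$, all $a_j=1$ and the $b_j$ pairwise disjoint, the cases $n=0$ and $n=2$ say that $\mu$ is a measure. Finally, any continuous $f\colon X\to A$ equals $\sum_{a\in A}\chi_{f^{-1}(a)}a$. So \eqref{eq:linear} and \eqref{eq:extension} give $I(f)=\int f\,d\mu$, that is, $I=\Phi(\mu)$.
\end{proof}

\begin{remark}
The map $f^\sharp$ need not send all of $S^B$ into $Y$. For instance, if $S$ has two elements, $Y=\M(X,S)\subseteq S^B$ and $f=\delta$, then $f^\sharp$ is the identity of $S^B$. This is why the codomain is enlarged along with the domain. Note also that no property of the space $X$ was used: the proof applies to any topological space and its clopens.
\end{remark}

\begin{remark}
The isomorphism respects the monad structure. The Kleisli extension of a continuous map $k\colon X\to\pS Z$ sends $I\in\pS X$ to the family $f\mapsto I\big(x\mapsto k(x)(f)\big)$. It is a continuous homomorphism extending $k$, so by uniqueness it corresponds under $\Phi$ to $\mu\mapsto\int k\,d\mu$.
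\end{remark}

\section{Infinite semirings: measures with profinite coefficients}\label{s:infinite}
Let $R$ be a profinite semiring, and define $\M(X,R)\subseteq R^B$ as in Definition \ref{d:measure}. In the terminology of \cite{Reggio}, a topological $R$-semimodule is \emph{strongly continuous} if its scalar multiplication is jointly continuous. A \emph{profinite strongly continuous} $R$-semimodule is an inverse limit of finite strongly continuous ones. Our argument also proves \cite[Theorem 3.10]{Reggio}.

\begin{theorem}[Reggio]\label{t:profinite}
For $R$ a profinite semiring, $\delta\colon X\to\M(X,R)$ exhibits $\M(X,R)$ as the free profinite strongly continuous $R$-semimodule on $X$.
\end{theorem}
\begin{proof}
Strong continuity passes to products and subsemimodules, so Lemma \ref{l:closed} holds with `strongly continuous' added throughout. If $R=\varprojlim R_k$ with the $R_k$ finite semirings, then each $R_k$ is a strongly continuous $R$-semimodule, and $R^B$ is closed in a product of copies of them. The proof of Lemma \ref{l:smallest} applies unchanged, as $R$ is Hausdorff and its addition is continuous. So does the proof of Theorem \ref{t:main}(1), since the maps $\nu\mapsto\nu(b)a$ in \eqref{eq:extension} are continuous when the $A_i$ are strongly continuous.
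\end{proof}

Now let $S$ be any semiring, without a topology. Its \emph{profinite completion} $\widetilde S$ is the inverse limit of the quotients of $S$ by congruences of finite index. These congruences are closed under finite intersections, so the image of $S$ in $\widetilde S$ is dense. A change of scalars, familiar in the case of rings, removes the finiteness assumption from Theorem \ref{t:main}(1).

\begin{corollary}\label{c:arbitrary}
For any semiring $S$, the free profinite $S$-semimodule on $X$ is $\M(X,\widetilde S)$.
\end{corollary}
\begin{proof}
By density, a continuous $S$-linear map between Hausdorff strongly continuous $\widetilde S$-semimodules is $\widetilde S$-linear. The action of $S$ on a finite semimodule $A$ is a homomorphism into the finite semiring of endomorphisms of $(A,+,0)$. It factors through a finite quotient of $S$, and so extends to a strongly continuous action of $\widetilde S$. Hence every inverse system of finite $S$-semimodules is a system of strongly continuous $\widetilde S$-semimodules.

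Restriction of scalars is therefore an equivalence from profinite strongly continuous $\widetilde S$-semimodules to profinite $S$-semimodules. It preserves underlying spaces, so the claim follows from Theorem \ref{t:profinite}.
\end{proof}

\end{document}
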